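\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\Age}{\mathrm{Age}}

\begin{document}
\title{Universal Structures and the logic of Monadic NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madelaine proved that every forbidden patterns problem becomes a constraint satisfaction problem with a finite template on inputs of low tree-depth decomposition. We prove the same for every problem that is closed under inverse homomorphisms and disjoint unions and is definable in existential monadic second-order logic, with quantification over sets of edges and an arbitrary first-order part. We then remove the restriction on the inputs for the logic with vertex quantification: over all finite structures, a problem in monadic NP is closed under inverse homomorphisms if, and only if, it is definable in MMSNP. In particular, every constraint satisfaction problem in monadic NP is in P or NP-complete.
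\end{abstract}
\maketitle

\section*{Introduction}

A constraint satisfaction problem (CSP) asks whether its input has a homomorphism to a fixed template. Feder and Vardi~\cite{FV98} studied these problems through the logic MMSNP, whose sentences ask for a colouring of the input that avoids finitely many patterns. Such \emph{forbidden patterns problems} need not have a finite template, but they do have one when the input is sparse. For uncoloured patterns, this is due to H\"aggkvist and Hell~\cite{HH93} for bounded degree and to \Nesetril{} and Ossona de Mendez~\cite{NO08} for bounded expansion. Kun and \Nesetril{}~\cite{KN07} allowed colours on vertices. Madelaine~\cite{Mad09} allowed colours on both vertices and edges, for every class of structures with low tree-depth decomposition.

The hypothesis on the inputs is known to be sharp for classes of graphs closed under subdivision~\cite{NO14}. We turn to the hypothesis on the problem. In all of the above results the colouring is checked by a sentence that is universal, monotone and free of inequalities, and the proofs work with its patterns. The only evident necessary condition is a semantic one, closure under inverse homomorphisms. So it is natural to ask: \emph{does this closure suffice when the colouring is checked by an arbitrary first-order sentence?}

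Two cases follow from known preservation theorems. Feder and Vardi~\cite{FV03} treated monadic sentences with a universal first-order part, and Rossman~\cite{Ros08} treated sentences with no second-order quantifier. For full monadic and guarded second-order logic, Bodirsky, Kn\"auer and Rudolph~\cite{BKR} obtained $\omega$-categorical templates. These cannot in general be made finite, even on inputs of degree two.

We answer the question positively, with colours on both vertices and edges (Theorem~\ref{thm:main}). This contains Madelaine's theorem, and the proof uses neither that theorem nor a preservation theorem. One would then like to know whether the patterns can be recovered with no assumption on the inputs. For vertex colours we prove that they can: MMSNP is exactly the part of monadic NP that is closed under inverse homomorphisms (Theorem~\ref{thm:hpt}). For edge colours on unrestricted inputs we do not settle this.

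Section~\ref{sec:prelim} gives the definitions and states the two theorems. Section~\ref{sec:degree} develops the method and applies it to bounded degree. Section~\ref{sec:ltd} proves Theorem~\ref{thm:main}. Section~\ref{sec:logic} proves Theorem~\ref{thm:hpt} and shows that the logic cannot be enlarged in the obvious ways. Along the way we answer two questions from~\cite{Mad09}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monadic NP and forbidden patterns problems}
Fix a finite relational signature $\sigma$ of maximum arity $a$. Structures are finite, and a structure and its domain share a name. We write $A\to B$ if there is a homomorphism from $A$ to $B$, $A+B$ for the disjoint union, and $qA$ for the disjoint union of $q$ copies of $A$. A \emph{quotient} of $A$ is its image under a map on its domain; the tuples of the quotient are the images of the tuples of $A$. Distances refer to the Gaifman graph $\G_A$, and $\Nb_r(S)$ is the substructure induced by the elements at distance at most $r$ from $S$.

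A \emph{problem} is a non-empty class $\Omega$ of $\sigma$-structures closed under isomorphism. It is \emph{downward closed} if $A\to B$ and $B\in\Omega$ imply $A\in\Omega$.

Let $\mathcal V$ and $\mathcal E$ be finite sets. A \emph{colouring} of $A$ gives each element a colour in $\mathcal V$ and each tuple of each relation a colour in $\mathcal E$. We regard a coloured structure as a relational structure, with a unary symbol for each vertex colour and a symbol $R_e$ for each $R\in\sigma$ and $e\in\mathcal E$.

\begin{defi}
A problem $\Omega$ is in MNP$_2$ if there are $\mathcal V$, $\mathcal E$ and a first-order sentence $\varphi$ such that $A\in\Omega$ exactly when some colouring of $A$ satisfies $\varphi$. It is in MNP$_1$ if we can take $|\mathcal E|=1$.
\end{defi}

Thus MNP$_1$ is monadic NP, and MNP$_2$ is the existential fragment of Courcelle's MSO$_2$. The logics MMSNP$_1$ and MMSNP$_2$ are the special cases in which $\varphi$ says that none of finitely many coloured structures maps homomorphically to the coloured input. If these structures are connected, we have a \emph{forbidden patterns problem}. Such a problem is downward closed and closed under disjoint unions.

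\subsection{Restricted dualities}
A class $\C$ has \emph{low tree-depth decomposition} if for every $p$ there is an $n$ with the following property. Every member of $\C$ can be partitioned into $n$ parts so that any $p$ or fewer parts induce a substructure whose Gaifman graph has tree-depth at most $p$. Examples are classes of bounded degree, classes excluding a minor and classes of bounded expansion.

A class $\C$ has \emph{all restricted coloured dualities} if every forbidden patterns problem agrees on $\C$ with the CSP of a finite template. It has \emph{all restricted dualities} if this holds for uncoloured patterns.

\begin{thm}[\cite{Mad09}]\label{thm:mad}
Every class with low tree-depth decomposition has all restricted coloured dualities.
\end{thm}

\subsection{Restricted dualities for monadic NP}
Our first result extends Theorem~\ref{thm:mad} to arbitrary $\varphi$.

\begin{thm}\label{thm:main}
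Let $\C$ have low tree-depth decomposition and let $\Omega\in\mathrm{MNP}_2$ be downward closed. There is an $N$ such that every $A\in\C\cap\Omega$ maps to a member of $\Omega$ with at most $N$ elements. Hence $\Omega$ agrees on $\C$ with a finite union of CSPs with finite templates.

If $\Omega$ is also closed under disjoint unions, there is a finite $U\in\Omega$ such that, for all $A\in\C$, we have $A\in\Omega$ if, and only if, $A\to U$.
\end{thm}

Our second result holds on all finite structures.

\begin{thm}\label{thm:hpt}
A problem is in $\mathrm{MMSNP}_1$ if, and only if, it is in $\mathrm{MNP}_1$ and is downward closed.
\end{thm}

\section{Bounded Degree}\label{sec:degree}

We begin with an outline. Given a yes-instance $A$, we want to identify elements of $A$ until few remain, without leaving $\Omega$. A colouring of $A$ that satisfies $\varphi$ is of little use for this, since $\varphi$ may for instance count the neighbours of an element. Instead we glue many copies of $A$ along a scattered set of elements. The result maps to $A$, so it too has a colouring that satisfies $\varphi$. At each gluing point, most copies now look like many others. We find one copy that is unremarkable at every gluing point. Its gluing points can then be identified according to their types, and $\varphi$ cannot detect the change.

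\subsection{Types and books}
We write $\equiv_\ell$ for agreement on first-order sentences of quantifier rank at most $\ell$, and call its classes \emph{$\ell$-types}. There are finitely many for a given finite signature and number of constants. We use Ehrenfeucht--Fra\"iss\'e games and the compatibility of $\equiv_\ell$ with disjoint unions freely~\cite{EF}.

A \emph{book} is a structure with a tuple of constants, its \emph{spine}, and a family of induced substructures, its \emph{pages}. The pages cover all elements and tuples, and any two of them meet exactly in the spine. Playing the game page by page shows that, for $\ell\ge1$, the $\ell$-type of a book is determined by the number of pages of each $\ell$-type, counted up to $\ell$. Call an $\ell$-type \emph{frequent} in a book if more than $\ell$ pages have it. Then:
\begin{equation}\label{eq:book}
\parbox{0.85\textwidth}{the $\ell$-type of a book does not change if we delete one page of a frequent type, or add any number of pages of frequent types.}
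\end{equation}

For $Z\subseteq X$, let $X_Z$ be the structure on $X\setminus Z$ that has one relation for each relation of $X$ and each way of filling some, but not all, of its arguments with elements of $Z$. Thus $X_\emptyset=X$, and the Gaifman graph of $X_Z$ is $\G_X-Z$. If $X$ and $Y$ induce the same structure on $Z$ and $X_Z\equiv_qY_Z$, then $X\equiv_qY$.

\subsection{Locality}
Given $\rho$ and $k$, say that $u\in X$ and $v\in Y$ are \emph{alike} if there are induced substructures $W\supseteq\Nb_\rho(u)$ of $X$ and $W'\supseteq\Nb_\rho(v)$ of $Y$ with $(W,u)\equiv_k(W',v)$. The next lemma is a familiar form of Gaifman locality (compare~\cite{EF,Otto04}). We prove it because we need constants that do not depend on the number of relation symbols.

\begin{lem}\label{lem:local}
For every $q\geq1$ there are $\rho,k\geq 1$ such that the following holds in every finite signature of arity at most $a$. If each element of $X$ is alike to an element of $Y$, and conversely, then $qX\equiv_q qY$.
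\end{lem}
\begin{proof}
Put $r_0=k_0=0$, $r_{j+1}=3r_j+1$ and $k_{j+1}=k_j+1+ar_{j+1}$, and take $\rho=r_q$ and $k=k_q$. ``Distance at most $r$'' has a definition of rank at most $ar$. So relativising a formula to the $r$-neighbourhood of its free variables raises its rank by at most $ar$.

With $j$ rounds left and pebbles on $\bar u$ and $\bar v$, Duplicator maintains
\[(\Nb_{r_j}(\bar u),\bar u)\equiv_{k_j}(\Nb_{r_j}(\bar v),\bar v).\]
Suppose that $j+1$ rounds are left and Spoiler plays $u$. If $u$ is within distance $2r_j+1$ of $\bar u$, then $\Nb_{r_j}(\bar uu)\subseteq\Nb_{r_{j+1}}(\bar u)$. The existence of such a $u$ with a given $k_j$-type of $(\Nb_{r_j}(\bar uu),\bar uu)$ is expressed there with rank at most $k_{j+1}$, so Duplicator has an answer. Otherwise she answers with an element $v$ alike to $u$ in a copy that has no pebble. Then $\Nb_{r_j}(\bar uu)$ and $\Nb_{r_j}(\bar vv)$ are disjoint unions of pairwise $k_j$-equivalent parts.
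\end{proof}

From now on $\Omega\in\mathrm{MNP}_2$ is downward closed and is defined by a sentence $\varphi$ of rank $q\ge1$. We fix $\rho$ and $k$ as in Lemma~\ref{lem:local}, and put
\[\ell=k+1,\qquad D=4\rho+1.\]

\begin{lem}\label{lem:transfer}
Let $X\in\Omega$ and $Z\subsetneq X$. There is a colouring $\hat X$ of $X$ with the following property. Let $Y\supseteq Z$ be a coloured structure that agrees with $\hat X$ on $Z$, and suppose that every element of $Y_Z$ is alike to an element of $\hat X_Z$. Then the structure underlying $Y$ is in $\Omega$.
\end{lem}
\begin{proof}
Glue $n$ copies of $X$ along $Z$. The result maps to $X$, so it has a colouring $X^*$ that satisfies $\varphi$. Now $X^*_Z$ is a disjoint union of $n$ structures, and for large $n$ some $q$ of them have the same $q$-type. Let $\hat X$ be one of the corresponding coloured copies, and let $C$ be the union of the other $n-q$ structures. By Lemma~\ref{lem:local},
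\[X^*_Z\equiv_q C+q\hat X_Z\equiv_q C+q(\hat X_Z+Y_Z).\]
The right-hand side is $Y^*_Z$ for a coloured structure $Y^*$ that contains $Y$ and agrees with $X^*$ on $Z$. So $Y^*\models\varphi$, and the claim follows by downward closure.
\end{proof}

\subsection{Folding a scattered family}

\begin{lem}\label{lem:fold}
There is a non-decreasing function $f$, depending only on $\sigma$, the colours and $\varphi$, with the following property. Let $A\in\Omega$ and $Z\subseteq A$. Let $(S_t)_{t\in I}$ be non-empty subsets of $A\setminus Z$ of size at most $s$, and let $I$ be partitioned into blocks. Assume that:
\begin{enumerate}
\item the sets $S_t$ are pairwise at distance more than $D$ in $\G_A-Z$; and,
\item each block $J$ has a set $Z_J\subseteq Z$ of size at most $s$ that contains, for every $t\in J$, all elements of $Z$ adjacent to the $2\rho$-neighbourhood of $S_t$ in $\G_A-Z$.
\end{enumerate}
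Then $A$ has a quotient in $\Omega$ in which, for each block $J$, the set $\bigcup_{t\in J}S_t$ has at most $f(s)$ images. Two elements are identified only if they lie in the same such set.
\end{lem}
\begin{proof}
Enumerate each $S_t$. Let $K=K(s)$ bound the number of $\ell$-types with at most $s$ constants and one extra unary predicate, the \emph{mark}, over the symbols of $\hat A_Z$ whose parameters come from a given set of at most $s$ elements. Here $\hat A$ is any colouring of $A$. Choose $M>\ell K|I|$.

\emph{Many copies.} Take a copy $A^\omega$ of $A$ for each $\omega\in\{1,\dots,M\}^I$, all sharing $Z$. Write $S_t^\omega$ for the copy of $S_t$ in $A^\omega$. Identify $S_t^\omega$ with $S_t^{\omega'}$, element by element, whenever $\omega$ and $\omega'$ agree outside the coordinate $t$. The resulting structure $X$ maps to $A$, so $X\in\Omega$, and each $A^\omega$ is an induced substructure of $X$. Let $\hat X$ be given by Lemma~\ref{lem:transfer}.

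By (1), the $2\rho$-neighbourhood of $S_t^\omega$ in $\hat X_Z$ is a book $B(\omega,t)$ with spine $S_t^\omega$. It has one page for each of the $M$ copies of $A$ that contain this spine. Mark its elements at distance at most $\rho$ from the spine. By (2), the pages of all books $B(\omega,t)$ with $t$ in a given block have at most $K$ types between them.

\emph{An unremarkable copy.} In each book, at most $\ell K$ pages have a type that is not frequent. So, for fixed $t$, the page of $A^\omega$ fails to have a frequent type in $B(\omega,t)$ for at most a fraction $\ell K/M$ of all $\omega$. By the choice of $M$, we can fix an $\omega$ for which it has a frequent type for every $t$.

Call $t$ and $t'$ equivalent if they lie in the same block and $B(\omega,t)$ and $B(\omega,t')$ have the same set of frequent types. Each block splits into at most $2^K$ classes. Equivalent indices have spines of the same length, with the same colours and the same coloured tuples over $Z$. Identify, element by element, the spines $S_t^\omega$ within each class. By (1), the only tuples that merge lie inside a spine together with $Z$. So we obtain a well-defined coloured quotient $A'$ of $A^\omega$, with one \emph{merged spine} for each class. Taking $f(s)\ge s2^{K(s)}$, it remains to show that the structure underlying $A'$ is in $\Omega$.

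\emph{The quotient is a yes-instance.} For each class choose a representative $t$. Attach a fresh copy of $\hat X$ to $A'$ by sharing $Z$ and identifying its $S_t^\omega$ with the merged spine. Call the result $Y$. We check the hypothesis of Lemma~\ref{lem:transfer} for each $y\in Y_Z$.

If $y$ is at distance more than $\rho$ from every merged spine, then $\Nb_\rho(y)$ is an exact copy of a neighbourhood in $\hat X_Z$. This is clear if $y$ lies in an attached copy. If $y$ lies in $A'$, it holds because elements of $A^\omega$ outside $Z$ and the spines belong to no other copy of $A$.

Otherwise $y$ is within distance $\rho$ of a merged spine, with representative $t$ say. Let $W$ be the $2\rho$-neighbourhood of this spine in $Y_Z$, marked as before. By (1), $W$ is the book $B(\omega,t)$ with one extra page for each $t'$ in the class, namely the page of $A^\omega$ in $B(\omega,t')$. All extra pages have types frequent in $B(\omega,t)$, so $W\equiv_\ell B(\omega,t)$ by \eqref{eq:book}. As $y$ is marked, there is a marked $y'$ with $(W,y)\equiv_k(B(\omega,t),y')$. The two books contain the $\rho$-neighbourhoods of $y$ and $y'$, so these elements are alike.

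Thus the structure underlying $Y$ is in $\Omega$, and so is that underlying $A'$.
\end{proof}

This already proves Theorem~\ref{thm:main} when $\G_A$ has degree at most $b$. Partition $A$ into at most $(b+1)^D$ sets, each with pairwise distances greater than $D$, and fold them one after another. At each step the $S_t$ are singletons, there is one block, and $Z$ is the image of the sets already folded. This image has bounded size, so (2) holds with $Z_J=Z$.

\section{Low Tree-depth decomposition}\label{sec:ltd}

When degrees are unbounded, we cannot partition the input into few scattered sets. We partition it instead into few sets that each look like the leaves of a tree of bounded height, in the sense that short paths between leaves pass through common ancestors. We fold each set from the leaves towards the root, placing the ancestors not yet reached in $Z$. The set $Z$ is then large, but each leaf sees only a bounded part of it. This is the purpose of the blocks in Lemma~\ref{lem:fold}.

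\subsection{Decompositions and orders}
Given a linear order on a graph, let $\WR_r(v)$ be the set of vertices $u$ joined to $v$ by a path of length at most $r$ whose least vertex is $u$. We use two characterisations of bounded expansion.

\begin{thm}[\cite{Dvo07,Zhu09}, see also~\cite{NO12}]\label{thm:be}
The following are equivalent for a class of graphs.
\begin{enumerate}
\item The class has bounded expansion.
\item For every $d$, the ratio $|E(H)|/|V(H)|$ is bounded over all graphs $H$ such that some member contains a subdivision of $H$ with paths of length at most $d$.
\item For every $r$ there is a $w$ such that every member has a linear order with $|\WR_r(v)|\le w$ for all $v$.
\end{enumerate}
\end{thm}

Madelaine~\cite{Mad09} showed that bounded expansion of the Gaifman graphs gives low tree-depth decomposition, and asked about the converse. The converse holds.

\begin{lem}\label{lem:be}
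If $\C$ has low tree-depth decomposition, then its Gaifman graphs have bounded expansion.
\end{lem}
\begin{proof}
Let $A\in\C$ and let $\G_A$ contain a subdivision of $H$ with paths of length at most $d$. Take a partition of $A$ into $n$ parts for $p=ad$. Each edge of $H$ is witnessed by at most $d$ tuples, which lie inside some set of at most $p$ parts. For each of the at most $n^p$ such sets, the edges witnessed inside it form a minor of a graph of tree-depth at most $p$. This minor has tree-depth at most $p$, so it has at most $p|V(H)|$ edges. Hence $|E(H)|\le pn^p|V(H)|$.
\end{proof}

\subsection{Sorts}
Let $A\in\C$. Order $\G_A$ so that $|\WR_{3D}(v)|\le w$ for all $v$, where $w$ depends only on $\C$ and $D$. Greedily choose $\chi\colon A\to\{1,\dots,w\}$ with $\chi(u)\ne\chi(v)$ whenever $u\in\WR_{3D}(v)\setminus\{v\}$. Then:
\begin{equation}\label{eq:walk}
\parbox{0.85\textwidth}{if a walk of length at most $3D$ has its least vertex at one end, and its ends have the same value of $\chi$, then its ends coincide.}
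\end{equation}
List $\WR_D(v)$ as $v_1<\dots<v_h=v$, and call $(\chi(v_1),\dots,\chi(v_h))$ the \emph{sort} of $v$. Its entries are distinct by \eqref{eq:walk}. There are at most $(w+1)^w$ sorts.

Let $V$ be the set of elements of one sort, of length $h$. Write $v\approx_i v'$ if $v_j=v'_j$ for all $j\le i$. On $V$, the relation $\approx_h$ is equality and $\approx_0$ has a single class. For $1\le i\le h$ put $V_{<i}=\{v_j: v\in V,\ j<i\}$. This set is disjoint from $V$.

\begin{lem}\label{lem:sort}
Let $1\le i\le h$, and consider a path of length at most $D$ in $\G_A$ that starts at $v\in V$.
\begin{enumerate}
\item[(a)] If it ends at $v'\in V$ and avoids $V_{<i}$, then $v\approx_iv'$.
\item[(b)] If it ends at $z\in V_{<i}$ and otherwise avoids $V_{<i}$, then $z\in\{v_1,\dots,v_{i-1}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ be the least vertex of the path, so that $u\in\WR_D(v)$.

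(a) We also have $u\in\WR_D(v')$. As $u\notin V_{<i}$, it follows that $u\ge v_i$ and $u\geq v'_i$. For $j\le i$, go from $v_j$ to $v$, along the path to $v'$, and on to $v'_j$, using the paths that witness membership in $\WR_D$. This walk has length at most $3D$ and its least vertex at one end. So $v_j=v'_j$ by \eqref{eq:walk}.

(b) Write $z=v'_j$ with $v'\in V$ and $j<i$. If $u\in\{v_1,\dots,v_{i-1}\}$, then $u=z$ and we are done. Otherwise $v_j<u\le z$, and the walk from $z$ to $v$ and on to $v_j$ contradicts \eqref{eq:walk}.
\end{proof}

\subsection{Universal Structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\in\C\cap\Omega$. We treat the sorts one at a time. Suppose that we have a quotient $A'\in\Omega$ of $A$ in which only elements of the sorts already treated have been identified, and let $F$ be the image of those elements. Let $V$ be the next sort, of length $h$.

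For $i=h,h-1,\dots,0$ we construct a quotient $A_i\in\Omega$ of $A'$. It identifies only $\approx_i$-equivalent elements of $V$, and each $\approx_i$-class has at most $s_i$ images in it. We start with $A_h=A'$ and $s_h=1$.

Given $A_i$ with $i\ge1$, we apply Lemma~\ref{lem:fold} to it as follows.
\begin{itemize}
\item The sets $S_t$ are the images of the $\approx_i$-classes.
\item The blocks correspond to the $\approx_{i-1}$-classes.
\item The set $Z$ is the union of $F$ and the image of $V_{<i}$.
\item For the block $J$ of $v$, the set $Z_J$ is the union of $F$ and the image of $\{v_1,\dots,v_{i-1}\}$.
\end{itemize}

Suppose that a path of length at most $D$ in $\G_{A_i}-Z$ joins two different sets $S_t$. It has a subpath that does the same and has no inner vertex in the image of $V$. Each inner vertex has a single preimage in $A$. So the subpath lifts to a path in $\G_A$ that avoids $V_{<i}$ and joins two different $\approx_i$-classes. This contradicts Lemma~\ref{lem:sort}(a), and hypothesis (1) holds.

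Now let $z\in Z\setminus F$ be adjacent to the $2\rho$-neighbourhood of $S_t$ in $\G_{A_i}-Z$. Take a shortest path from $S_t$ to $z$ that otherwise avoids $Z$. It has length at most $2\rho+1$, so by (1) it meets the image of $V$ only in its first vertex. It therefore lifts to $\G_A$, and Lemma~\ref{lem:sort}(b) shows that $z\in Z_J$ for the block $J$ of $t$. So hypothesis (2) holds.

Lemma~\ref{lem:fold} gives $A_{i-1}$, with $s_{i-1}=f(\max\{s_i,|F|+w\})$. After at most $w$ steps, the image of $V$ has size bounded in terms of $|F|$, $w$ and $f$. After at most $(w+1)^w$ sorts, we have a quotient of $A$ in $\Omega$ whose size is bounded by some $N$ that depends only on $w$ and $f$.

Let $U_1,\dots,U_n$ be the members of $\Omega$ with at most $N$ elements, up to isomorphism. By the above and downward closure, $A\in\C$ lies in $\Omega$ exactly when it maps to some $U_i$. If $\Omega$ is closed under disjoint unions, take $U=U_1+\dots+U_n$.
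\end{proof}

The bound $N$, and hence the templates, can be computed from $\varphi$ and $w$.

\section{Logical aspects}\label{sec:logic}

\subsection{MNP$_1$ and MMSNP$_1$}
We now prove Theorem~\ref{thm:hpt}. Suppose that an input $B$ has the same small patterns as a yes-instance $A$. Rossman's theorem gives a structure $P$ below $A$ and a structure $Q$ above $B$ that first-order logic cannot distinguish. We would like to replace $P$ by $Q$, but a colouring of $P$ that satisfies $\varphi$ may destroy the equivalence. So we glue many copies of $P$ together with large girth. Some copy must then inherit its types from a labelling of $A$, and this is the copy we replace.

We need two published results.

\begin{thm}[{Rossman~\cite[Section 5]{Ros08}}]\label{thm:rossman}
For every finite signature and every $\ell$ there is an $m$ with the following property. Let $A$ and $B$ be finite, and suppose that every structure with at most $m$ elements that maps to $B$ also maps to $A$. Then there are finite $P$ and $Q$ with $P\to A$, $B\to Q$ and $P\equiv_\ell Q$.
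\end{thm}

Rossman's formulation is symmetric. There is an $n$ such that any two finite structures with the same existential positive sentences of rank $n$ are homomorphically equivalent to finite structures that are $\equiv_\ell$-equivalent. Up to equivalence there are finitely many such sentences, each a finite disjunction of conjunctive queries. Let $m$ bound the number of variables in these queries, and apply his result to $A$ and $A+B$.

A structure has \emph{girth} greater than $g$ if the incidence multigraph of its elements and tuples has no cycle through at most $g$ tuples. In particular, no tuple repeats an element.

\begin{thm}[Sparse incomparability~\cite{FV98,Kun13}]\label{thm:sil}
For every finite structure $H$ and all $L$ and $g$, there is a finite $H'\to H$ of girth greater than $g$ such that $H'\to H''$ implies $H\to H''$ for every $H''$ with at most $L$ elements.
\end{thm}

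Let $\Omega\in\mathrm{MNP}_1$ be downward closed, with $\rho$, $k$ and $\ell$ as before. Let $\Theta$ be the finite set of $\ell$-types of vertex-coloured $\sigma$-structures with a mark and one constant. A \emph{labelling} of $A$ is a map $c\colon A\to\Theta$. We regard $(A,c)$ as a structure with one unary symbol for each label, and take $m$ from Theorem~\ref{thm:rossman} for this signature.

Let $\Age(A,c)$ be the set of labelled structures with at most $m$ elements that map to $(A,c)$. Call $c$ \emph{safe} if $B\in\Omega$ whenever $B$ has a labelling $d$ with $\Age(B,d)\subseteq\Age(A,c)$.

\begin{prop}\label{prop:safe}
Every $A\in\Omega$ has a safe labelling.
\end{prop}
\begin{proof}
Suppose not. For each labelling $c$ of $A$, choose $B_c\notin\Omega$ and $d_c$ with $\Age(B_c,d_c)\subseteq\Age(A,c)$. Theorem~\ref{thm:rossman} gives $P_c\equiv_\ell Q_c$ with a homomorphism $h_c\colon P_c\to(A,c)$ and with $(B_c,d_c)\to Q_c$.

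No element of $P_c$ has two labels, so the same is true of $Q_c$. Delete the unlabelled elements from both structures, and then replace each by two disjoint copies of itself. This preserves the equivalence and the homomorphisms. Now every element has exactly one label, and each $x\in P_c$ has a \emph{twin} $x'\neq x$ with $h_c(x')=h_c(x)$. The structure underlying $Q_c$ is not in $\Omega$.

\emph{A sparse yes-instance.} Enumerate each $P_c$. Let $H$ have domain $A$ and, for each $c$, one relation $R_c$ of arity $|P_c|$ that holds only the tuple listing the values of $h_c$. Apply Theorem~\ref{thm:sil} with
\[L=|\Theta|\,(2\ell|\Theta|+1),\qquad g=4\rho+2\]
to get $H'$. Let $X$ be the $\sigma$-structure on the domain of $H'$ obtained by placing an unlabelled copy of $P_c$ on each tuple of each $R_c$. Call these copies \emph{bags}. Since $H'\to H$, we have $X\to A$, and so $X\in\Omega$. Let $\hat X$ be given by Lemma~\ref{lem:transfer} with $Z=\emptyset$.

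The \emph{bag distance} is the distance in $H'$. It is at most the distance in $X$. For $x\in X$, let $T(x)$ be the substructure of $\hat X$ induced by the elements at bag distance at most $2\rho$ from $x$. Name $x$ by a constant and mark the elements at bag distance at most $\rho$ from it. Let $\kappa(x)\in\Theta$ be the $\ell$-type of $T(x)$.

By the girth condition, $T(x)$ is a book with spine $x$ and one page for each bag that contains $x$. Call a bag \emph{rare at $x$} if the type of its page is not frequent in $T(x)$. At most $\ell|\Theta|$ bags are rare at $x$.

\emph{An unremarkable bag.} Draw an arc from each $x$ to its twin in each bag that is rare at $x$. This loopless digraph has out-degree at most $\ell|\Theta|$, so it has a proper colouring $\lambda$ with $2\ell|\Theta|+1$ colours. Let $H''$ be the quotient of $H'$ under $x\mapsto(\kappa(x),\lambda(x))$. It has at most $L$ elements, so there is a homomorphism $(c,\lambda_0)\colon H\to H''$.

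The first component $c$ is a labelling of $A$. Consider the tuple of $R_c$ in $H$, for this $c$. Its image in $H''$ comes from a tuple of $H'$. Hence there is a bag $P$, a copy of $P_c$, such that
\[\kappa(x)=c(h_c(x))\quad\text{and}\quad\lambda(x)=\lambda_0(h_c(x))\qquad\text{for all }x\in P.\]
The first equation says that $\kappa$ is the labelling of $P_c$. The second says that twins in $P$ have the same value of $\lambda$, so $P$ is rare at none of its elements.

\emph{Replacing the bag.} As $P_c\equiv_1Q_c$, each $y\in Q_c$ has a counterpart $x_y\in P$ with the same label and the same tuples $R(x,\dots,x)$. Form a coloured structure $Y$ from the $\sigma$-structure underlying $Q_c$ by attaching at each $y$ a fresh copy of $\hat X$, with $x_y$ identified with $y$.

Let $W$ be the substructure of $\hat X$ induced by the elements at bag distance at most $2\rho$ from $P$. Let $T^-(x)$ be $T(x)$ without the page of $P$. Since the girth exceeds $4\rho+2$, the structure $W$ consists of $P$ with $T^-(x)$ attached at each $x\in P$. These attached structures are disjoint, and only tuples of $P$ meet two of them. By \eqref{eq:book}, $T^-(x)$ has type $\kappa(x)$. Similarly, let $W'$ be the substructure of $Y$ that consists of $Q_c$ with $T(x_y)$ attached at each $y$. Both $W$ and $W'$ inherit marks from the attached structures.

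In both $W$ and $W'$, the structure attached at an element with label $\theta$ has $\ell$-type $\theta$. It follows that $W\equiv_\ell W'$. Indeed, when Spoiler plays in an attached structure, Duplicator first matches its point of attachment using her strategy for $P_c\equiv_\ell Q_c$. She then answers using her strategy for the two attached structures. A tuple inside one attached structure is preserved by the second strategy, and any other tuple by the first.

So for each marked $u\in W'$ there is a marked $v\in W$ with $(W',u)\equiv_k(W,v)$. The structures $W'$ and $W$ contain the $\rho$-neighbourhoods of their marked elements in $Y$ and $\hat X$ respectively, so $u$ and $v$ are alike. Every other element of $Y$ lies in an attached copy of $\hat X$, at distance more than $\rho$ from the point of attachment. It is alike to its original.

By Lemma~\ref{lem:transfer}, the structure underlying $Y$ is in $\Omega$. Hence so is the structure underlying $Q_c$, a contradiction.
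\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hpt}]
Problems in MMSNP$_1$ lie in MNP$_1$, and are downward closed because colourings pull back along homomorphisms.

Conversely, only finitely many sets $\mathcal A_1,\dots,\mathcal A_n$ occur as $\Age(A,c)$ with $A\in\Omega$ and $c$ safe. By Proposition~\ref{prop:safe} and the definition of safety, $B\in\Omega$ if, and only if, $\Age(B,d)\subseteq\mathcal A_i$ for some $d$ and $i$. To express this, use the vertex colours $\Theta\times\{1,\dots,n\}$. Forbid each pattern made of two isolated elements whose colours have different second coordinates. For each $i$, also forbid each labelled structure with at most $m$ elements that is not in $\mathcal A_i$, with $i$ as the second coordinate of all its colours.
\end{proof}

Every problem in MMSNP$_1$ is in P or NP-complete, by~\cite{FV98,Kun13} and~\cite{Bul17,Zhuk20}; see also~\cite{BMM}. We obtain the following.

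\begin{cor}\label{cor:dich}
Every downward closed problem in monadic NP is in P or NP-complete. In particular, this holds for every CSP in monadic NP, whether its template is finite or infinite.
\end{cor}

By contrast, monadic NP as a whole has no such dichotomy unless $\mathrm{P}=\mathrm{NP}$~\cite{FV98}. CSPs in full monadic second-order logic can be complete for any level of the polynomial hierarchy~\cite{GR26}.

\subsection{Stronger logics}
Both theorems fail for three immediate extensions of the logic. Consider acyclicity of digraphs, which is downward closed and closed under disjoint unions. It can be expressed in each of the following ways.
\begin{itemize}
\item With one \emph{universal} set quantifier: every non-empty set contains an element with no out-neighbour in the set.
\item With a \emph{first-order quantifier before} an existential set quantifier: for every $x$, some set contains the out-neighbours of $x$, is closed under out-neighbours, and omits $x$.
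\item With one existential \emph{binary} relation: some strict partial order contains the arcs.
\end{itemize}
However, a finite digraph that receives a homomorphism from a long enough directed path also receives one from a directed cycle. So acyclicity is not a finite union of CSPs with finite templates, even on directed paths and cycles. By Theorem~\ref{thm:main}, it is not in MNP$_2$.

\subsection{Edge colours and vertex colours on dense inputs}
For vertex colours, Theorem~\ref{thm:main} extends to some dense classes. Let $\Pi$ turn structures of another signature into $\sigma$-structures on the same domain, defining each relation by an existential positive formula.

\begin{cor}\label{cor:dense}
If $\C$ has low tree-depth decomposition, then the conclusions of Theorem~\ref{thm:main} hold on $\Pi(\C)$ for every downward closed $\Omega\in\mathrm{MNP}_1$.
\end{cor}
\begin{proof}
Since $A\to B$ implies $\Pi(A)\to\Pi(B)$, the class $\Pi^{-1}(\Omega)$ is downward closed. It is defined in MNP$_1$ by substitution. So if $A\in\C$ and $\Pi(A)\in\Omega$, then $A\to B$ for some $B$ of bounded size with $\Pi(B)\in\Omega$, and $\Pi(A)\to\Pi(B)$. The other conclusions follow as before.
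\end{proof}

This fails for edge colours, which answers the last question of~\cite{Mad09} negatively.

\begin{prop}
Some class has all restricted dualities but does not have all restricted coloured dualities.
\end{prop}
\begin{proof}
Take the directed paths and directed cycles of all lengths, with arc relation $S$, and add a relation $E$ that holds for all ordered pairs, loops included. By Corollary~\ref{cor:dense}, this class has all restricted dualities.

Now colour tuples red or blue and forbid three kinds of pattern: $S(x,y)$ with $E(x,y)$ blue; $E(x,x)$ red; and $E(x,y)$, $E(y,z)$ red with $E(x,z)$ blue. On our class this asks for a strict partial order that contains $S$. So the paths are yes-instances and the cycles are not. A homomorphism from a long path to a finite template identifies two elements, and so yields a homomorphism from one of the cycles.
\end{proof}

\section{Conclusion}

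\subsection*{Our results}
On classes with low tree-depth decomposition, the downward closed problems in MNP$_2$ are, like those in MMSNP$_1$ and MMSNP$_2$, exactly the finite unions of CSPs with finite templates. On all finite structures, the downward closed problems in MNP$_1$ are exactly those in MMSNP$_1$.

\subsection*{Future work}
One question remains. \emph{Is every downward closed problem in $\mathrm{MNP}_2$ definable in $\mathrm{MMSNP}_2$ over all finite structures?} We have neither a proof nor a counterexample. Theorem~\ref{thm:main} gives a positive answer on every class with low tree-depth decomposition. The general case does not reduce to Theorem~\ref{thm:hpt}, since MMSNP$_2$ is strictly stronger than MMSNP$_1$~\cite{BCLW}.

Our argument would need bags that share tuples, with a Ramsey property for colourings of tuples in place of Theorem~\ref{thm:sil}. The girth Ramsey theorem of Reiher and R\"odl~\cite{RR} is a result of this kind for linear hypergraphs.

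\subsection*{Related work}
Several ingredients come from earlier work. Ajtai and Fagin~\cite{AF90} proved lower bounds for monadic NP by choosing a yes-instance on which every colouring can be fooled. Ajtai and Gurevich~\cite{AG94} used scattered sets to prove preservation theorems, a method developed for sparse classes in~\cite{ADK06,Daw10}. Placing patterns on the tuples of a structure of large girth is how Feder and Vardi~\cite{FV98} reduced CSP to MMSNP. Theorem~\ref{thm:hpt} relies on Rossman's theorem and does not give a new proof of it.

\begin{thebibliography}{99}
\bibitem{AF90} M. Ajtai and R. Fagin. Reachability is harder for directed than for undirected finite graphs. \emph{J. Symbolic Logic} 55, 1990.
\bibitem{AG94} M. Ajtai and Y. Gurevich. Datalog vs first-order logic. \emph{J. Comput. System Sci.} 49, 1994.
\bibitem{ADK06} A. Atserias, A. Dawar and Ph. Kolaitis. On preservation under homomorphisms and unions of conjunctive queries. \emph{J. ACM} 53, 2006.
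\bibitem{BCLW} M. Bienvenu, B. ten Cate, C. Lutz and F. Wolter. Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP. \emph{ACM Trans. Database Syst.} 39, 2014.
\bibitem{BKR} M. Bodirsky, S. Kn\"auer and S. Rudolph. Datalog-expressibility for monadic and guarded second-order logic. \emph{ICALP} 2021; arXiv:2010.05677.
\bibitem{BMM} M. Bodirsky, F. Madelaine and A. Mottet. A universal-algebraic proof of the complexity dichotomy for Monotone Monadic SNP. \emph{LICS} 2018; arXiv:1802.03255.
\bibitem{Bul17} A. Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{FOCS} 2017.
\bibitem{Daw10} A. Dawar. Homomorphism preservation on quasi-wide classes. \emph{J. Comput. System Sci.} 76, 2010.
\bibitem{Dvo07} Z. Dvo\v{r}\'ak. \emph{Asymptotical structure of combinatorial objects}. PhD thesis, Charles University, 2007.
\bibitem{EF} H.-D. Ebbinghaus and J. Flum. \emph{Finite Model Theory}. Second edition, Springer, 1999.
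\bibitem{FV98} T. Feder and M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28, 1998.
\bibitem{FV03} T. Feder and M. Vardi. Homomorphism closed vs.\ existential positive. \emph{LICS} 2003.
\bibitem{GR26} S. Guzm\'an-Pro and J. Rydval. The polynomial hierarchy and $\omega$-categorical CSPs. arXiv:2604.24539, 2026.
\bibitem{HH93} R. H\"aggkvist and P. Hell. Universality of $A$-mote graphs. \emph{European J. Combin.} 14, 1993.
\bibitem{Kun13} G. Kun. Constraints, MMSNP and expander relational structures. \emph{Combinatorica} 33, 2013.
\bibitem{KN07} G. Kun and J. \Nesetril. NP by means of lifts and shadows. \emph{MFCS} 2007.
\bibitem{Mad09} F. Madelaine. Universal structures and the logic of forbidden patterns. \emph{Log. Methods Comput. Sci.} 5(2:13), 2009.
\bibitem{NO08} J. \Nesetril{} and P. Ossona de Mendez. Grad and classes with bounded expansion III. Restricted graph homomorphism dualities. \emph{European J. Combin.} 29, 2008.
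\bibitem{NO12} J. \Nesetril{} and P. Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\bibitem{NO14} J. \Nesetril{} and P. Ossona de Mendez. On first-order definable colorings. arXiv:1403.1995, 2014.
\bibitem{Otto04} M. Otto. Modal and guarded characterisation theorems over finite transition systems. \emph{Ann. Pure Appl. Logic} 130, 2004.
\bibitem{RR} C. Reiher and V. R\"odl. The girth Ramsey theorem. arXiv:2308.15589, 2023.
\bibitem{Ros08} B. Rossman. Homomorphism preservation theorems. \emph{J. ACM} 55(3), 2008.
\bibitem{Zhu09} X. Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.} 309, 2009.
\bibitem{Zhuk20} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\end{thebibliography}
\end{document}
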